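\documentclass[oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Large Genus Asymptotics of 4-Valent Map Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating function $z_g$ of 2-legged 4-valent maps of genus $g$ is determined by a polynomial $Q_{g-1}$ of degree $g-1$. Ercolani, Lega and Tippings computed these polynomials for $g\le7$, noticed that their roots are real and interlaced, and suggested a limit law for the roots. We find the asymptotics of $Q_{g-1}$ as $g\to\infty$ in the whole complex plane. We deduce that the roots are real, simple and interlaced for all sufficiently large $g$, and we identify their limit law, which differs from the suggested one. We also obtain an asymptotic equivalent for the number of 4-valent maps of genus $g$ with $j$ vertices, uniformly for $j\ge(2+\delta)g$. This includes genus proportional to size.
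\end{abstract}

\maketitle

\section{Introduction}

This paper uses a Painlev\'e equation and complex analysis to count graphs on surfaces whose genus grows without bound. A \emph{$g$-map} is a connected graph embedded in a compact oriented surface of genus $g$ so that every face is a disc. We consider maps whose vertices have valence 4, either with no exceptions or with two additional vertices of valence 1, called \emph{legs}. Their generating functions by number of vertices are denoted $e_g$ and $z_g$ respectively.

The link between these series and orthogonal polynomials was found in \cite{BIZ80} and made rigorous in \cite{EM03,EMP08}. Ercolani \cite{Er11} showed that $z_g$ is a rational function of $z_0$. The main result of Ercolani, Lega and Tippings \cite{ELT22a} determines its numerator $Q_{g-1}$, one genus at a time, by matching two expansions of a solution of the discrete Painlev\'e I equation. They carried this out for $g\le7$. Later work gave closed forms in the number of vertices \cite{ELT22b}, formulas in the valence for $g\le4$ \cite{GL25}, and results for mixed even valence \cite{BGH26}. In all of these the genus is fixed.

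Less is known when the genus grows. Mari\~no, Schiappa and Weiss \cite{MSW08} predicted the large genus behavior of $e_g$ by an instanton calculation and tested it numerically; see also \cite{Ma08}. General factorial upper bounds are proved in \cite{BEG24}. For genus proportional to size, Budzinski and Louf counted triangulations and bipartite maps up to subexponential factors \cite{BL21,BL22}. Asymptotic equivalents in that regime are known for families governed by linear recurrences, such as one-face maps; see \cite{EFLW25,BaL26} and the references there. Gao \cite{Ga24} obtained an equivalent for cubic maps with logarithmically many faces.

Here we pass from individual genera to the whole sequence. Theorem \ref{main} gives the asymptotics of $z_g$ at every complex value of $z_0$. Theorem \ref{zeros} proves, for all large $g$, the reality and interlacing of roots observed in \cite{ELT22a}, and corrects the limit law suggested there. Theorem \ref{counts} gives asymptotic equivalents for the counts. To our knowledge, no such equivalent had been proved for regular maps with genus proportional to size and linearly many faces.

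Section \ref{sec2} collects the known results that we use and defines the function that governs the asymptotics. Section \ref{sec3} states the main theorem and describes the method. Section \ref{sec4} gives the consequences for roots and counts, and Section \ref{sec5} lists what remains open. The proofs are in the appendices.

\section{The Genus Expansion and the Action}\label{sec2}

\subsection{Recurrence coefficients and generating functions}
Let $N^z_{g,j}$ and $N^e_{g,j}$ be the numbers of labeled $g$-maps with $j$ 4-valent vertices, with two legs and with none, divided by $4^jj!$. Put
\[
z_g(s)=\sum_jN^z_{g,j}s^j,\qquad e_g(s)=\sum_jN^e_{g,j}s^j,\qquad z=z_0=\frac2{1+\sqrt{1-12s}} ,
\]
so that $z=1+3sz^2$. The monic orthogonal polynomials for the weight $\exp(-N(\lambda^2/2+r\lambda^4/4))$ satisfy $\lambda\pi_n=\pi_{n+1}+x_n\pi_{n-1}$, where
\begin{equation}\label{dP}
x_n\bigl(1+r(x_{n+1}+x_n+x_{n-1})\bigr)=n/N .
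\end{equation}
We use three published results.

First, for small $r>0$ and $\alpha=n/N$ near 1, the coefficient $x_n$ and the $n\times n$ Hankel determinant $H_n(r)$ of the weight have the expansions
\begin{equation}\label{genus}
x_n\sim\alpha\sum_{g\ge0}z_g(-\alpha r)\,n^{-2g},\qquad
\log\frac{H_n(r)}{H_n(0)}\sim\sum_{g\ge0}e_g(-\alpha r)\,n^{2-2g},
\end{equation}
which may be differentiated term by term \cite{EM03,EMP08}.

Second, for $g\ge1$ there is a real polynomial $Q_{g-1}$ of degree at most $g-1$ with
\begin{equation}\label{rat}
z_g=\frac{z(z-1)^{2g}\,Q_{g-1}(z)}{(2-z)^{5g-1}} ;
\end{equation}
see \cite{Er11} and \cite[Section 2.1]{ELT22a}. We use \eqref{rat} to regard $z_g$ as a function of $z\in\mathbb C$.

Third, the recursion for the leading pole coefficients in \cite[Proposition 4.3]{Er11} says that $Q_{g-1}(2)=-\frac12\,64^gu_g$, where $u=\sqrt x\,\sum u_gx^{-5g/2}$, $u_0=1$, is the formal solution of the Painlev\'e I equation $u^2-u''/6=x$. Kapaev's theorem \cite{Ka04}, in the normalization of \cite{GIKM12}, states that
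\begin{equation}\label{PI}
u_g\sim-\frac K2\Bigl(\frac{8\sqrt3}5\Bigr)^{1/2-2g}\,\Gamma(2g-\tfrac12),\qquad K:=\frac{3^{1/4}}{\pi^{3/2}} .
\end{equation}

\subsection{The action}
For $1<z<2$ set $q=(4-z^2)^{1/4}$, $p=\arccosh\frac{4-z}{2(z-1)}$, and
\begin{equation}\label{action}
A(z)=\frac{\sqrt3}4\int_z^2\frac{(2-x)^{3/2}(2+x)^{1/2}}{(x-1)^2}\,dx=\frac{\sqrt3\,z\sqrt{4-z^2}}{4(z-1)}-p .
\end{equation}
Up to normalization this is the instanton action of \cite{MSW08}. We continue $q$, $A$ and their powers from $(1,2)$ to the upper and lower half-planes. We call $(-2,1)$ the \emph{cut} and put $\Omega=(\mathbb C\cup\{\infty\})\setminus[-2,1]$. On the cut, $A(x\pm i0)=\pm i\pi-a(x)$, where
\[
a(x)=\arccosh\frac{4-x}{2(1-x)}+\frac{\sqrt3\,x\sqrt{4-x^2}}{4(1-x)}
\]
increases from $0$ to $\infty$. There we also define
\[
\rho=\sqrt{a^2+\pi^2},\qquad\theta=\arctan\frac\pi a,\qquad d\mu(x)=\frac{2a'(x)\,dx}{\pi^2+a(x)^2}.
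\]
Thus $\mu$ is a probability measure with bounded density, and $\mu([x,1])=2\theta(x)/\pi$.

\begin{lemma}\label{geom}
The function $A^2$ is single-valued on $\Omega$, and
\begin{equation}\label{Phi}
\Phi(z):=\frac{(2-z)^5}{(z-1)^2A(z)^2}=\frac{16}3\exp\int\log(z-x)\,d\mu(x).
\end{equation}
Moreover, $A$ maps the upper half-plane conformally onto the sector $-5\pi/2<\arg A<0$ of the Riemann surface of the logarithm, with the quadrant $\{\re A\le0,\ \im A\ge\pi\}$ removed.
\end{lemma}

\section{The Generating Functions in Large Genus}\label{sec3}

Throughout, $m_k=2k-\frac12$ and $m=m_g$.

\begin{theorem}\label{main}
There is a constant $C$ such that $|qz_g/z|\le C\,\Gamma(m)|A|^{-m}$ for all $z$ and all $g\ge1$. As $g\to\infty$, the following hold.

\emph{(a)} Uniformly on compact subsets of $\Omega$, which may contain $2$ and $\infty$,
\[
Q_{g-1}(z)\sim\frac{K\,\Gamma(m)\,\Phi(z)^{g-1/4}}{(z+2)^{1/4}(z-1)^{1/2}},\qquad\text{that is,}\qquad z_g\sim\frac{Kz}{q}\,\frac{\Gamma(m)}{A^m}.
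\]

\emph{(b)} On the cut, uniformly as $\Lambda:=ma/\rho^2\to\infty$,
\[
z_g=\frac{2z}q\,\frac{\Gamma(m)}{\rho^m}\,\bigl(K\sin m\theta+o(1)\bigr).
\]

\emph{(c)} For $z=-2+3(\pi/2m)^{2/3}t$, locally uniformly in $t\in\mathbb C$,
\[
z_g=(-1)^g\Bigl(\frac{2m}\pi\Bigr)^{1/6}\frac{\Gamma(m)}{\pi^m}\Bigl(\frac{2\sqrt2}\pi\Ai(-t)+o(1)\Bigr).
\]

\emph{(d)} For $s=\alpha/(4m)$, locally uniformly in $\alpha\in\mathbb C$,
\[
z_g=\frac{\Gamma(m)}{m^m}\,\alpha^{2g-1}(4m)^\alpha\Bigl(\frac{\sqrt2}{\pi\,\Gamma(\alpha)}+o(1)\Bigr).
\]
\end{theorem}

The parts of the cut where $\Lambda$ stays bounded are covered by (c) and (d).

The proof starts from the Painlev\'e IV equation for $x_n$. In the coordinate $A$, it says that raising the genus by one amounts to differentiating twice, up to a relative error $O(g^{-2})$ (Appendix \ref{appA}). Information therefore travels outward along the rays $\arg A=\text{const}$ from $z=2$, where \eqref{PI} applies. We follow it up to the cut and to its endpoints (Appendix \ref{appB}). Since $Q_{g-1}$ is a polynomial, the maximum principle turns a bound on the cut into a bound everywhere, and this closes the estimates (Appendix \ref{appC}). The idea of tracing a recurrence back to a boundary where the answer is known also underlies the random walk method of \cite{EFLW25}. That method requires a linear recurrence with positive coefficients, whereas ours is nonlinear and its solutions oscillate.

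\section{Roots and Map Counts}\label{sec4}

\subsection{The roots of $Q_{g-1}$}

\begin{theorem}\label{zeros}
For all sufficiently large $g$, the polynomial $Q_{g-1}$ has $g-1$ simple real roots $1>x_{g,1}>\dots>x_{g,g-1}>-2$, and
\[
x_{g+1,k}>x_{g,k}>x_{g+1,k+1}\qquad(1\le k\le g-1).
\]
Moreover $m\,\theta(x_{g,k})=k\pi+O(1)$ uniformly in $k$. In particular, the empirical distribution of the roots converges weakly to $\mu$.
\end{theorem}

The proof is in Appendix \ref{appD}. Interlacing needs an estimate beyond Theorem \ref{main}, because near the endpoints the roots move by only $O(1/g)$ of their spacing from one genus to the next.

\subsection{Counts in which the genus grows with the size}

\begin{theorem}\label{counts}
Fix $\delta>0$. For $j\ge(2+\delta)g$, let $z\in(1,2)$ be the unique solution of $j/m=1+p/A$, and put
\[
s=\frac{z-1}{3z^2},\qquad\sigma^2=m\left(\frac{p(A+p)}{A^2}-\frac{\sqrt3\,z}{A\,(2-z)\sqrt{4-z^2}}\right).
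\]
Then, as $g\to\infty$, uniformly in $j$,
\[
N^z_{g,j}\sim\frac{Kz}{(4-z^2)^{1/4}}\,\frac{\Gamma(m)}{\sqrt{2\pi}\,\sigma\,A^ms^j},\qquad
N^e_{g,j}\sim\frac{z(z+2)}{16j^2(z-1)}\,N^z_{g,j}.
\]
\end{theorem}

The proof is in Appendix \ref{appE}. By Euler's formula, $N^z_{g,j}=0$ for $j<2g$. There is no upper restriction on $j$.

\subsection{Comparison with known results}
The polynomials listed in \cite{ELT22a} give a check on the constants. At $z=1.2$, $2$ and $\infty$, the ratio of the two sides of Theorem \ref{main}(a) is about $0.93$, $0.97$, $0.97$ for $g=3$, and $0.97$, $0.99$, $0.99$ for $g=7$. The two roots of $Q_2$ have $a\approx4.86$ and $1.45$, while $m\theta=\pi,2\pi$ gives $4.89$ and $1.43$. The tabulated count $N^z_{3,15}\approx1.00\cdot10^{19}$ compares with $1.07\cdot10^{19}$ from Theorem \ref{counts}. None of these numbers is used in the proofs.

The limit density suggested in \cite[Section 4.1]{ELT22a} is proportional to $e^x/\sqrt{1-x}$ on $[-1,1]$. Theorem \ref{zeros} rules it out. The density of $\mu$ tends to $8/3$ at $x=1$, and
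\[
\mu([-2,-1])=\frac2\pi\arctan\frac{\log2-3/8}\pi\approx0.064 .
\]

\section{Conclusions}\label{sec5}

The single function $A$ controls the size of $z_g$, the location of its roots, and the number of 4-valent maps in large genus. Three questions are left open. Our proof uses compactness and gives no numerical threshold in Theorem \ref{zeros}, so reality and interlacing remain unproved for finitely many genera beyond 7. Theorem \ref{main} describes $z_g$ near $z=1$, but we have not extracted its coefficients when $j/g\to2$. Finally, the second order equation of Appendix \ref{appA} is special to the quartic weight, and higher valences would need a substitute for it.

\appendix

\section{The Recursion in the Genus}\label{appA}

\subsection{Proof of Lemma \ref{geom}}
By \eqref{action}, the boundary values of $A$ are imaginary on $(2,\infty)$ and $(-\infty,-2)$, so $A^2$ extends to $\Omega$ by reflection. Also $A\sim\frac{\sqrt3}5(2-z)^{5/2}$ at $2$, $A\sim\frac3{4(z-1)}$ at $1$, and $A^2\sim-3z^2/16$ at $\infty$. Across the cut, the ratio of upper to lower boundary values is $e^{4i\theta}$ both for $\Phi$ and for $\exp\int\log(z-x)\,d\mu$. Hence $\Phi^{-1}\exp\int\log(z-x)\,d\mu$ extends to a bounded entire function, equal to $3/16$. This proves \eqref{Phi} and shows that $A$ vanishes only at $2$.

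So $\log A$ is holomorphic in the upper half-plane. The intervals $(1,2)$, $(2,\infty)$, $(-\infty,-2)$, $(-2,1)$ are mapped monotonically onto the ray $\arg A=0$, the ray $\arg A=-5\pi/2$, the part $|A|>\pi$ of the ray $\arg A=-3\pi/2$, and the half-line $i\pi-(0,\infty)$. The argument principle, applied to $\log A$, gives the last assertion. \qed

\medskip
Extend $a$ by setting $a=\pm i\pi-A$ for $\pm\im z>0$. The lemma has these consequences.
\begin{itemize}
\item The set $\{|A|<\pi\}$ is a neighborhood of $2$ in $\Omega$, on which $A^{2/5}$ is a coordinate.
\item The function $a$ maps a neighborhood of the cut conformally onto $\re a>0$. There $|A|$ is the distance from $a$ to $\{i\pi,-i\pi\}$.
\item The function $a^2$ is holomorphic off $[1,\infty)$, and its only zero is a triple zero at $-2$. So $\xi=(3a/2)^{2/3}$ is a coordinate near $-2$.
\end{itemize}
We write
\[
\gamma_g=\Gamma(m_g),\qquad W_g=\gamma_g|A|^{-m_g},\qquad\chi=1+|z+2|^{-1},\qquad\cL=\partial_a^2+\frac5{36a^2}.
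\]
A direct computation gives
\begin{equation}\label{xi}
\cL(\xi^{1/4}F)=\xi^{-3/4}\,\partial_\xi^2F .
\end{equation}
The letters $c$ and $C$ in inequalities denote positive constants that may change from line to line.

\subsection{The differential equation}
We recall the derivation of Painlev\'e IV for the quartic weight \cite{FIK91,Ma95}. For $\exp(-\tau\lambda^2/2-\lambda^4/4)$, the string and Volterra equations are
\[
x_n(\tau+x_{n+1}+x_n+x_{n-1})=n,\qquad2\,\partial_\tau x_n=x_n(x_{n-1}-x_{n+1}).
\]
With $x=x_n$, $S=(n/x-\tau-x)/2$ and $l=\partial_\tau\log x$, they give $x_{n\pm1}=S\mp l$ and
\[
2\,\partial_\tau x_{n\pm1}=\mp\bigl(n\pm1-(\tau+2x)x_{n\pm1}-x_{n\pm1}^2\bigr).
\]
Subtracting gives $2\partial_\tau l+l^2=n-(\tau+2x)S-S^2$. With $\tau=\sqrt n\,\eta$, $x=\sqrt n\,B^2$ and $\eps=1/n$, this becomes
\begin{equation}\label{PIV}
16\eps^2\,\partial_\eta^2B=B\bigl[(\eta+2B^2)^2-(B^{-2}-B^2)^2\bigr].
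\end{equation}
By \eqref{genus} and rescaling of $\lambda$, this equation is solved formally by $B^2=Z/\eta$, where $Z=\sum z_g\eps^{2g}$ and $s=-\eta^{-2}$. Write
\[
Z=z(1+\beta)^2,\qquad\beta=\sum_{g\ge1}\beta_g\eps^{2g}.
\]

Let $u=(dA/d\eta)^{1/2}$. From $\eta^2=3z^2/(1-z)$ we get $u^4=(4-z^2)/(4(1-z))$, so $uB$ is a constant multiple of $q(1+\beta)$. Liouville's transformation reads $\partial_\eta^2B=u^3(\cL+V)(uB)$, where $V=-\cL u/u$. With $T=(1+\beta)^2$, equation \eqref{PIV} becomes
\begin{align}
\eps^2(\cL+V)\bigl(q(1+\beta)\bigr)
&=\frac{3q(1+\beta)}{4(4-z^2)}\Bigl[\bigl(z+\tfrac23(1-z)T\bigr)^2-\bigl(T^{-1}-\tfrac13(1-z)T\bigr)^2\Bigr]\notag\\
&=q\beta+\frac q{4-z^2}\sum_{k\ge2}\nu_k(z)\beta^k .\label{rec}
\end{align}
Here $\nu_k$ is a polynomial of degree at most 2 with coefficients $O(k^2)$. By analytic continuation, \eqref{rec} holds for all $z$. We have
\begin{equation}\label{V}
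|V|\le C\chi|A|^{-2}.
\end{equation}
Near $-2$ this follows from \eqref{xi}, since $u/\xi^{1/4}$ is holomorphic and nonzero. Near $2$, $1$ and $\infty$ it follows because $u^4$ is rational and $A/(dA/dz)$ is $O(z-2)$, $O(z-1)$ and $O(z)$ respectively.

By \eqref{rat} and induction, $2\beta_g=(z-1)^{2g}P_g(z)/(2-z)^{5g-1}$ with $\deg P_g\le g-1$ and $P_g(2)=Q_{g-1}(2)$. Define
\begin{equation}\label{f}
y_g=2q\beta_g,\qquad f_g=\frac{y_gA^{m_g}}{\gamma_g}=\frac{(z+2)^{1/4}(z-1)^{1/2}P_g(z)}{\gamma_g\,\Phi(z)^{g-1/4}},\qquad M_g=\sup_\Omega|f_g| .
\end{equation}
Each $f_g$ is holomorphic and bounded on $\Omega$, including at $\infty$, and tends to $0$ at the endpoints of the cut. So $M_g$ is the supremum of $|f_g|$ on the cut. By \eqref{PI},
\begin{equation}\label{anchor}
f_g(2)=\sqrt2\,Q_{g-1}(2)\,(\sqrt3/5)^m/\gamma_g\longrightarrow K .
\end{equation}

\subsection{The nonlinear terms}

\begin{lemma}\label{gev}
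$\limsup M_g^{1/g}<\infty$.
\end{lemma}

\begin{proof}
Let $b_g=\max_{|z|=3}|P_g|$. The operator $q^{-1}(\cL+V)q$ has rational coefficients with no poles on $|z|=3$. Bernstein's inequality and \eqref{rec} give
\[
b_g\le Cg^2b_{g-1}+\sum_{k\ge2}C^k\sum_{g_1+\dots+g_k=g}b_{g_1}\cdots b_{g_k}\qquad(g\ge2).
\]
After enlarging $C$, the series $\sum b_gx^g/(2g)!$ is therefore majorized by the solution of $X=Cx(1+X)+C^2X^2/(1-CX)$ that vanishes at $x=0$. This solution is analytic, so $b_g\le C^g(2g)!$. Now use \eqref{f} on the cut.
\end{proof}

The next estimate is of the kind introduced by Bender \cite{Be75}.

\begin{lemma}\label{nonlin}
Suppose that $\kappa\ge1$, that $gM_g=O((3\kappa/2)^g)$, and that $|c_k|\le C^k$. Let $i\in\{1,2\}$. In the coefficient of $\eps^{2g}$ in $q\sum_{k\ge2}c_k\beta^k$, the terms containing only $\beta_1,\dots,\beta_{g-i}$ have total modulus at most
\[
Cg^{-2i}\,\min(1,|2-z|)\,W_g\;\kappa^g\max_{h<g}M_h\kappa^{-h}.
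\]
\end{lemma}

\begin{proof}
Outside the discs of radius $h^{-2}/2$ about $-2$ and $1$, formula \eqref{f} gives
\begin{equation}\label{small}
|\beta_h|\le ChM_h\gamma_h|A|^{-2h}\min(1,|2-z|).
\end{equation}
On each of these discs $|\Phi|^h$ varies by a bounded factor, because $\mu$ has bounded density. So the maximum principle for $P_h$ extends \eqref{small} to the discs.

In a product $q\beta_{g_1}\cdots\beta_{g_k}$ with $g_1$ largest, use $|q\beta_{g_1}|\le M_{g_1}W_{g_1}$, and use \eqref{small} for the other factors. It remains to prove that
\[
\sum_{k\ge2}C^k\sum_{\substack{g_1+\dots+g_k=g\\ g_l\le g_1\le g-i}}(3/2)^{g-g_1}\gamma_{g_1}\cdots\gamma_{g_k}=O(g^{-2i}\gamma_g).
\]
For $1\le l\le g/2$ we have $\gamma_l\gamma_{g-l}\le C\gamma_g\binom{2g}{2l}^{-1}\le C\gamma_g(l/g)^{2l}$. Let $S_l$ be the sum of $C^k\gamma_{l_1}\cdots\gamma_{l_k}$ over all compositions of $l$. Then $S_l=C\gamma_l+C\sum_{0<h<l}\gamma_hS_{l-h}$, and $\sum_{0<h<l}\gamma_h\gamma_{l-h}=o(\gamma_l)$. Hence $S_l=O(\gamma_l)$.

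The terms with $g_1\ge g/2$ therefore contribute at most $C\gamma_g\sum_{i\le l\le g/2}(3/2)^l(l/g)^{2l}=O(g^{-2i}\gamma_g)$. In every other term, some initial sum of the parts lies in $[g/4,3g/4]$. Since $(l/g)^{2l}\le2^{-g}$ for $g/4\le l\le g/2$, these terms contribute $O(g(3/4)^g\gamma_g)$.
\end{proof}

\section{Propagation to the Cut}\label{appB}

In this appendix $y_k$ is any sequence such that $y_k/q$ is holomorphic in
\[
\cD=\{z\in\mathbb C\setminus[1,\infty):|A|>1/2\},
\]
and $f_k=y_kA^{m_k}/\gamma_k$. We assume that on $\cD$
\begin{equation}\label{H}
|y_k|\le CW_k,\qquad|y_{k+1}-\cL y_k|\le Ck^{-2}\chi W_{k+1}.
\end{equation}
Since $|A|^{-2}W_k=W_{k+1}/(m_k(m_k+1))$, it follows that
\begin{equation}\label{H2}
|y_{k+1}-\partial_a^2y_k|\le Ck^{-2}(1+|a|^{-2})W_{k+1}.
\end{equation}

\subsection{Transport along rays}
With primes denoting $\partial_A$, inequality \eqref{H2} says that
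\[
f_{k+1}=f_k-\frac{2Af_k'}{m_k+1}+\frac{A^2f_k''}{m_k(m_k+1)}+O\bigl(k^{-2}(1+|a|^{-2})\bigr).
\]
Suppose $f_k$ is holomorphic and bounded by $C$ on the disc of radius $d\le|A|/2$ about $A$, and bounded by $C$ at $Am_k/m_{k+1}$. Cauchy's estimates and Taylor's formula give
\begin{equation}\label{step}
f_{k+1}(A)=f_k(Am_k/m_{k+1})+O\bigl(k^{-2}(|A|^2d^{-2}+|a|^{-2})\bigr).
\end{equation}
If the displacement exceeds $d/2$, this holds trivially by boundedness.

Suppose for a moment that the $f_k$ are holomorphic, and satisfy \eqref{H}, on all of $\Omega$. Where $|A|\le2$ or $|\arg A|\le\pi/3$ we may take $d=|A|/4$. In that region we obtain
\begin{equation}\label{ray}
f_g(A)=f_h(Am_h/m_g)+O(1/h)\quad(h\le g),\qquad f_{k+1}-f_k=O(1/k).
\end{equation}

\subsection{Behavior on the cut}

\begin{proposition}\label{prop}
For each $g$ in an infinite set, let $y_1,\dots,y_g$ satisfy \eqref{H} on $\cD$. The functions may depend on $g$, but the constant may not. Suppose that, for some number $L$,
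\[
\omega_g(h):=\sup\{|f_k(z)-L|:h\le k\le g,\ z\in\cD,\ 1\le|A|\le2\}
\]
satisfies $\lim_{h\to\infty}\limsup_{g\to\infty}\omega_g(h)=0$. Then, as $g\to\infty$:
\begin{enumerate}
\item[(i)] On the cut, $y_g/W_g=2L\sin m\theta+o(1)$ as $\Lambda\to\infty$.
\item[(ii)] With $t=(m/\pi)^{2/3}\xi$, we have $(-1)^g\pi^mt^{-1/4}y_g/\gamma_g\to-2\sqrt\pi\,L\Ai(-t)$ locally uniformly in $t\in\mathbb C$.
\item[(iii)] If $L=0$, and $\sup_\cD|f_h|\to0$ for each fixed $h$, then $f_g\to0$ uniformly on the cut.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: points with $|A|<\pi$.} Let $1\le|A|<\pi$ and $\pi/2\le|\arg A|\le2\pi$, and let $h\le g$ be large. Apply \eqref{step} repeatedly, starting from index $h$, until the point $A_k=Am_k/m_h$ has modulus at most 2. This happens at an index $k\ge h/2$. At $A_k$ take $d=\min(\frac12,\pi-|A_k|)$. Then $|a|\ge d\ge c\,(\pi-|A|+(h-k)/h)$. Summing the errors gives
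\begin{equation}\label{T}
|f_h(A)-L|\le\omega_g(h/2)+\frac C{h(\pi-|A|)} .
\end{equation}
When $h(\pi-|A|)\le1$, this is trivial by boundedness.

\emph{Step 2: a Cauchy estimate.} Fix a point $a>0$ of the cut. For $h<g$,
\begin{equation}\label{duh}
y_g=\partial_a^{2(g-h)}y_h+\sum_{k=h+1}^g\partial_a^{2(g-k)}\bigl(y_k-\partial_a^2y_{k-1}\bigr).
\end{equation}
For $k<g$ put $\ell_k=\rho m_k/m$, and let $\mathcal C_k$ be the circle with center $a$ and radius $\rho-\ell_k$. Its distance from $\pm i\pi$ is $\ell_k$. Put $n=m-m_k$, $\vartheta=n/m$ and $\varsigma^2=nm/m_k$.

Apply Cauchy's formula for the $n$th derivative on $\mathcal C_k$ to a function of $a'$ bounded by $\gamma_k|a'-i\pi|^{-m_k}$. Measure the angle $\phi\in[-\pi,\pi]$ from the point nearest to $i\pi$. By Stirling's formula, the integrand divided by $W_g(a)$ is at most
\begin{equation}\label{kernel}
\frac{n!\,\Gamma(m_k)}{\Gamma(m)\,\vartheta^n}\,|1-\vartheta e^{i\phi}|^{-m_k}
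\le C\varsigma\Bigl(1+\frac{4\varsigma^2\phi^2}{\pi^2m_k}\Bigr)^{-m_k/2}\le\frac{C\varsigma}{(1+\varsigma|\phi|)^{3/2}} .
\end{equation}
The same holds for $-i\pi$. The right side has bounded integral. So if a function is holomorphic and bounded by $W_k$ on the closed disc bounded by $\mathcal C_k$, its $n$th derivative at $a$ is $O(W_g(a))$.

\emph{Step 3: proof of (i).} Put $b=\pi+a-\rho=2\pi a/(\pi+a+\rho)$. Then $0<b<\pi$ and $b\asymp a/\rho$. The spacing of the $\ell_k$ is $2\rho/m=O(b/\Lambda)$, so we can choose $h<g$ with $|\ell_h-(\pi-b/2)|\le b/8$. Then
\[
h\asymp m/\rho,\qquad hb\asymp\Lambda,\qquad(g-h)/g=O(b).
\]
For $k\ge h$, the disc bounded by $\mathcal C_k$ lies in $\re a'\ge3b/8$ and has $|A|>1$. By \eqref{H2} and Step 2, the sum in \eqref{duh} is at most
\[
CW_g\,b^{-2}\sum_{k=h+1}^gk^{-2}=O(W_g/\Lambda).
\]

On $\mathcal C_h$, take the two arcs of length $b/4$ centered at the points nearest to $\pm i\pi$. On them $1\le|A|\le\pi-b/4$, so $f_h=L+o(1)$ by \eqref{T}. At their ends $\varsigma|\phi|\ge c\sqrt\Lambda$, so each kernel \eqref{kernel} has mass $o(1)$ outside its arc. With an error $o(W_g)$, we may therefore replace $y_h$ in Cauchy's formula by
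\[
L\gamma_h\bigl[(i\pi-a')^{-m_h}+(-i\pi-a')^{-m_h}\bigr].
\]
At $a'=a$, the arguments of $\pm i\pi-a'$ are $\mp(\pi+\theta)$. The derivative of order $m-m_h$ is thus $2LW_g\cos m(\pi+\theta)=2LW_g\sin m\theta$.

\emph{Step 4: proof of (ii).} For fixed $n\ge0$ and $k=g-n$, put $F_{g,n}(t)=(-1)^k\pi^{m_k}t^{-1/4}y_k/\gamma_k$. This is holomorphic on discs whose radii tend to infinity. For $\im t>0$ we have $A=\pi e^{-3\pi i/2}(1+ia/\pi)$. With $\zeta=\frac23t^{3/2}=ma/\pi$, it follows that
\begin{equation}\label{fF}
f_k=(1+o(1))\,e^{3\pi i/4}\,t^{1/4}e^{i\zeta}F_{g,n}(t),
\end{equation}
and the conjugate factor applies for $\im t<0$. So $F_{g,n}$ is bounded on circles. Along a subsequence, $F_{g,n}$ converges for every $n$ to an entire function $F_n$. On a fixed circle in $t$ we have $k^{-2}\chi=O(g^{-4/3})$. Hence \eqref{xi} and \eqref{H} give $tF_n=-F_{n+1}''$.

The functions $G_n=F_n+2\sqrt\pi L\Ai(-t)$ satisfy the same recursion. For $|t|\ge1$ and $\phi=\arg t\in[-\pi,\pi]$, formula \eqref{fF} and the asymptotics of $\Ai$ give
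\[
|G_n(t)|\le C|t|^{-1/4}\exp\bigl(\tfrac23|t|^{3/2}\sin\tfrac32|\phi|\bigr),
\]
with $C$ independent of $n$. For $\pi/6\le|\phi|\le\pi/2$, this bound gains a factor $|t|^{-3/2}$. Indeed, in the upper sector $k(\pi-|A|)\to\frac\pi2\im\zeta$ in \eqref{T}, and $2\sqrt\pi\Ai(-t)=t^{-1/4}e^{i\pi/4-i\zeta}(1+O(1/\zeta))$. The lower sector is symmetric.

Thus $|G_n|\le Cn^{-7/6}e^{2n}$ on the circle $|t|=(3n)^{2/3}$. For fixed $j$, the recursion gives
\[
\bigl|[t^j]G_0\bigr|=\bigl|[t^{j+3n}]G_n\bigr|\prod_{i=1}^n(j+3i)(j+3i-1).
\]
The product is $O((3n)^{2n}e^{-2n}n^{2(j+1)/3})$. By Cauchy's inequality on that circle, the right side is $O(n^{-1/2})$. Hence $G_0=0$, for every subsequence.

\emph{Step 5: proof of (iii).} Take any sequence of points of the cut. After passing to a subsequence, either $\Lambda\to\infty$, or $ma$ is bounded, or $m/a$ is bounded. Parts (i) and (ii) settle the first two cases. In the third, $\ell_h\ge\pi+1$ for every sufficiently large fixed $h$. The discs of Step 2 then lie in $\re a'\ge1$ and have $|A|>1$. So \eqref{duh} gives $|f_g|\le C\sup_\cD|f_h|+C/h$. Let $g\to\infty$ and then $h\to\infty$.
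\end{proof}

\section{Proof of Theorem \ref{main}}\label{appC}

We return to the functions defined in \eqref{f}.

\subsection{The uniform bound}
Let $\kappa_0=\limsup M_g^{1/g}$, which is finite by Lemma \ref{gev}. Let $\kappa=\max(1,4\kappa_0/5)$. Then Lemma \ref{nonlin} applies.

Suppose that $M_g\kappa^{-g}$ is unbounded. Consider the indices $g$ at which it exceeds all its earlier values. Along them $M_g\to\infty$, and $M_k\le M_g$ for $k\le g$. By \eqref{rec}, \eqref{V} and Lemma \ref{nonlin} with $i=1$, the functions $y_k/M_g$, $k\le g$, satisfy \eqref{H} everywhere, with a constant independent of $g$. The factor $\min(1,|2-z|)$ in the lemma cancels the pole of $1/(4-z^2)$ at $2$.

By \eqref{ray}, $|f_k|/M_g\le M_h/M_g+C/h$ for $h\le k\le g$ and $|A|\le2$. So Proposition \ref{prop}(iii) applies, and $f_g/M_g\to0$ uniformly on the cut. This is impossible, because the supremum of $|f_g|$ on the cut is $M_g$.

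Hence $M_g=O(\kappa^g)$. This gives $\kappa_0\le\kappa$, which forces $\kappa=1$. So $M_g$ is bounded.

Put $v_g=qz_g/z$. Since $Z/z=1+2\beta+\beta^2$, Lemma \ref{nonlin} gives
\begin{equation}\label{v}
v_g=y_g+O(g^{-2}W_g).
\end{equation}
This proves the first assertion of the theorem.

\subsection{Parts (a), (b) and (c)}
The $y_k$ now satisfy \eqref{H} everywhere. In \eqref{ray}, let $g\to\infty$ and then $h\to\infty$. By \eqref{anchor}, $f_g\to K$ uniformly for $|A|\le2$. By Vitali's theorem the convergence is locally uniform in $\Omega$. With \eqref{v}, this is (a).

Proposition \ref{prop} with $L=K$ gives (b). It also gives (c), since $\xi\sim2^{2/3}(z+2)/3$ and $q^4\sim4(z+2)$ at $-2$.

\subsection{Part (d)}
Put $s_0=1/(4m)$ and $\Gamma_*=\Gamma(m)m^{-m}$. Regarding $z_h$ as a function of $s$, define
\[
R_h(\alpha)=\alpha^{1-2h}z_h(s_0\alpha),\qquad E_g(\alpha)=\frac{R_g(\alpha)}{\Gamma_*\,(4m)^\alpha}.
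\]
These functions are holomorphic for $|\alpha|<m/3$. By \eqref{action}, $A=1/(4s)+\log s-1+O(s)$ as $s\to0$. At $s=s_0\alpha$, with $\alpha$ in a fixed annulus, this gives
\begin{equation}\label{E}
\alpha A=m+\alpha\log\frac\alpha{4m}-\alpha+O(1/m),\qquad E_g(\alpha)=3^{-1/4}\alpha^{1/2-\alpha}e^\alpha f_g+o(1).
\end{equation}
So the $E_g$ are locally bounded in $\mathbb C$. Let $E$ be a subsequential limit.

For $\alpha>0$, \eqref{ray} shows that at this point $f_g=f_h(m_h/\alpha)+O(1/h)+o(1)$, where $f_h$ is written as a function of $A$. Let $g$, then $\alpha$, then $h$ tend to infinity. By \eqref{anchor} and Stirling's formula,
\[
E(\alpha)\Gamma(\alpha)\to3^{-1/4}\sqrt{2\pi}\,K=\sqrt2/\pi\qquad(\alpha\to+\infty).
\]
It therefore suffices to prove that $E(\alpha+1)=E(\alpha)/\alpha$ for each fixed $\alpha\ge10$.

By \eqref{dP}, \eqref{genus} and analytic continuation, the series $x=\sum R_h\eps^{2h}$ satisfies
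\[
x(\alpha+\eps)+x(\alpha-\eps)=(1-\alpha/x)/s_0-x .
\]
Take the coefficient of $\eps^{2g}$, and apply Lemma \ref{nonlin} to $1/Z=z^{-1}(1+\beta)^{-2}$. This gives
\begin{equation}\label{shift}
\sum_{k=0}^g\frac{2R_{g-k}^{(2k)}(\alpha)}{(2k)!}=\Gamma_*(4m)^{\alpha+1}\Bigl(\frac{E_g(\alpha)}\alpha+o(1)\Bigr).
\end{equation}

On the circle of radius 3 about $\alpha$, the uniform bound, \eqref{E} and Stirling's formula give $|R_{g-k}|\le\Gamma_*m^Ce^{2k}$. By Cauchy's inequality, the terms with $k>\log^2g$ are therefore negligible in \eqref{shift}. They remain negligible if $R_{g-k}$ is replaced by $R_g$.

Now let $k\le\log^2g$, and let $\alpha'$ lie on the circle of radius 1 about $\alpha$. Then $f_{g-k}=f_g+O(k/g)$ by \eqref{ray}, and
\[
(\alpha'A)^{2k}\gamma_{g-k}/\gamma_g=1+O(g^{-1}\log^4g).
\]
Hence $R_{g-k}-R_g=O(g^{-1/2}\Gamma_*(4m)^{\alpha+1})$ on this circle. So we may replace every $R_{g-k}$ in \eqref{shift} by $R_g$, and extend the sum to infinity. The left side becomes
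\[
R_g(\alpha+1)+R_g(\alpha-1)=\Gamma_*(4m)^{\alpha+1}\bigl(E_g(\alpha+1)+o(1)\bigr).
\]
Thus $E(\alpha+1)=E(\alpha)/\alpha$. \qed

\section{Proof of Theorem \ref{zeros}}\label{appD}

\subsection{Reality and location}
On the cut, $v_g$ and $Q_{g-1}$ have the same sign, and $\Lambda=m\sin\theta\cos\theta/\pi$. Fix a large integer $J$, and let $g$ be large.

By Theorem \ref{main}(b), $v_g$ has sign $(-1)^k$ at $m\theta=(k+\frac12)\pi$, for $J\le k\le g-1-J$. This gives $g-1-2J$ roots.

The remaining interval next to $-2$ is $0<\frac23t^{3/2}<(J+\frac14)\pi+o(1)$. The $i$th zero of $\Ai(-t)$ is simple and satisfies $\frac23t^{3/2}=(i-\frac14)\pi+O(1/i)$. So (c) gives $J$ roots in this interval.

The remaining interval next to $1$ is $-J-\frac12+o(1)<\alpha<0$. There (d) gives $J$ roots, near $\alpha=-1,\dots,-J$.

We have found $g-1$ distinct real roots. There are no others, and all are simple. The construction also gives $m\theta(x_{g,k})=k\pi+O(1)$, and hence the limit law.

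\subsection{The slope at a root}
We claim that, for large $g$,
\begin{equation}\label{slope}
|a\,\partial_av_g|\ge cW_g\qquad\text{at every root of }Q_{g-1}.
\end{equation}
It suffices to check the three kinds of sequences in Step 5 of Appendix \ref{appB}.

If $ma$ is bounded, use (c) and $a\partial_a=\frac23\xi\partial_\xi$. If $m/a$ is bounded, use (d), \eqref{E} and $a\partial_a=-(1+o(1))\alpha\partial_\alpha$. In both cases the limiting zeros are simple and different from $0$.

If $\Lambda\to\infty$, consider
\[
w\longmapsto v_g(a')\,(a'^2+\pi^2)^{m/2}/\gamma_g,\qquad a'=a+w\rho^2/m=a(1+w/\Lambda).
\]
These functions are locally bounded in $w\in\mathbb C$, because $|a'+i\pi|/|a'-i\pi|=1+O(|w|/m)$. For real $w$ they equal $2K\sin(m\theta(a)-\pi w)+o(1)$, by (b). By Vitali's theorem this relation may be differentiated at $w=0$. At a root it gives $|a\partial_av_g|\sim2\pi K\Lambda W_g$. This proves \eqref{slope}.

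\subsection{A relation between consecutive genera}

\begin{lemma}\label{three}
Uniformly on the cut,
\[
(a^2+\pi^2)\,v_{g+1}+2(m+1)\,a\partial_av_g+m(m+1)\,v_g=o(g)\,W_g .
\]
\end{lemma}

\begin{proof}
At points of $\cD$ we use Cauchy's estimate on discs of radius $c|a|/k$ in the coordinate $a$, continued across $(1,\infty)$ where necessary. On these discs $W_k$ and $\chi$ vary by bounded factors. So applying $a\partial_a$ costs a factor $O(k)$ in any bound involving these weights. By \eqref{v}, it is therefore enough to treat
\[
Y_k=(a^2+\pi^2)y_{k+1}+2(m_k+1)\,a\partial_ay_k+m_k(m_k+1)y_k .
\]
The function $Y_k/q$ is holomorphic in $\cD$, because $a/(da/dz)$ is holomorphic there and vanishes at $-2$. Put $D_k=\sup_\cD|Y_k|/W_k$, which is $O(k^2)$. We must show that $D_k=o(k)$.

\emph{The recursion for $Y_k$.} Let $\Delta_k=y_{k+1}-\cL y_k$. The identities $[\cL,a^2]=4a\partial_a+2$ and $[\cL,a\partial_a]=2\cL$ give
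\[
Y_{k+1}-\cL Y_k=(a^2+\pi^2)\Delta_{k+1}+2(m_k+1)\,a\partial_a\Delta_k+(m_k+1)(m_k+4)\Delta_k .
\]
By \eqref{rec} and Lemma \ref{nonlin} with $i=2$,
\[
\Delta_k=Uy_k+O(k^{-4}\chi W_{k+1}),\qquad U=V-\frac{2\nu_2\beta_1}{4-z^2}=O(\chi|A|^{-2}).
\]
The terms containing $U$ contribute $UY_k+(m_k+1)(2a\partial_aU+4U)y_k$. Cauchy's estimate on discs of radius $c|a|$ gives $a\partial_aU=O(\chi|A|^{-2})$. Hence
\begin{equation}\label{Yrec}
|Y_{k+1}-\cL Y_k|\le C(D_k+k)\,k^{-2}\chi W_{k+1}\qquad\text{on }\cD .
\end{equation}

\emph{Away from the cut.} Let $\Sigma$ consist of the points with $\frac12\le|A|\le2$, together with the points of $(1,\infty)$ with $|A|\ge\frac12$. On $\Sigma$, use \eqref{H2} to replace $y_{k+1}$ by $\partial_a^2y_k$. For $\pm\im z\ge0$, and with primes denoting $\partial_A$, we find
\[
Y_kA^{m_k}/\gamma_k=A(A\mp2\pi i)f_k''+2\bigl(A\pm\pi i(m_k-1)\bigr)f_k'+O(1).
\]
By Cauchy's estimates, $Af_k'$ and $A^2f_k''$ are bounded on $\Sigma$. Since $f_k\to K$ locally uniformly in $\Omega$, we have $f_k'\to0$ wherever $|A|$ is bounded, and hence uniformly on $\Sigma$. So $Y_k=o(k)W_k$ on $\Sigma$.

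\emph{Conclusion.} Suppose that $D_k\ne o(k)$. Then there are infinitely many $g$ with $D_g=\max_{k\le g}D_k\ge cg$. By \eqref{Yrec} and the estimate on $\Sigma$, the functions $Y_k/D_g$, $k\le g$, satisfy the hypotheses of Proposition \ref{prop}(iii).

So $Y_gA^m/(\gamma_gD_g)$ tends to $0$ uniformly on the cut and on $\Sigma$. This function is bounded and holomorphic on $\cD\setminus[-2,1]$. The cut and $\Sigma$ cover the boundary of that domain except for finitely many points. By the maximum principle its supremum tends to $0$. But this supremum equals 1, a contradiction.
\end{proof}

\subsection{Interlacing}
By Lemma \ref{three} and \eqref{slope}, for large $g$ the numbers $v_{g+1}$ and $\partial_av_g$ have opposite signs at every root of $Q_{g-1}$. So $Q_g$ has an odd number of roots between any two consecutive roots of $Q_{g-1}$.

Both polynomials are positive at $1$, by Theorem \ref{main}(d) near $\alpha=0$. Hence $Q_g(x_{g,1})<0$, and $Q_g$ has an odd number of roots in $(x_{g,1},1)$. Since $Q_g$ has exactly $g$ roots, each of these $g-1$ intervals contains one. The last root lies below $x_{g,g-1}$. \qed

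\section{Proof of Theorem \ref{counts}}\label{appE}

Let $\psi(s)=-\log A$, $D=s\,d/ds$ and $w=\sqrt{1-12s}$. From $Dz=z(z-1)/(2-z)$ and \eqref{action}, we get $D\psi=1+p/A$ and $mD^2\psi=\sigma^2$. By \eqref{Phi},
\begin{equation}\label{prod}
A^{-2}=\frac{16}3\,\frac{(z-1)^2}{(2-z)^5}\exp\int\log(z-x)\,d\mu(x).
\end{equation}
The functions $z-x$, for $x\le1$, and $1/(2-z)=(1+1/w)/2$ have nonnegative Taylor coefficients in $s$. So their logarithms are convex in $\log s$, and their moduli on a circle about $0$ are largest on the positive axis.

In particular, $D^2\psi\ge-\frac52D^2\log(2-z)>0$. Hence $p/A$ increases from $0$ to $\infty$ on $(1,2)$, and the saddle point equation $j=mD\psi$ has a unique solution $s$. For $j\ge(2+\delta)g$, this solution stays away from $0$, and $D^2\psi\ge cw^{-4}$.

The function $A/w^{5/2}$ is analytic in $w$ and nonzero for $0\le w<1$. So $\psi(se^{i\phi})-\psi(s)$ is bounded for complex $|\phi|\le cw^2$. Therefore $\sigma^2\asymp mw^{-4}$, and $D^3\psi=O(w^{-6})$ on a smaller disc of the same kind.

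For real $\phi\in[-\pi,\pi]$ we have $|w(se^{i\phi})|^4=w^4+48s\sin^2(\phi/2)\le4$. The function $x^{1/3}(1+1/x)$ decreases on $(0,\sqrt2]$. So \eqref{prod} gives
\begin{equation}\label{tail}
\left|\frac{A(s)}{A(se^{i\phi})}\right|\le\bigl(1+c\phi^2w^{-4}\bigr)^{-5/24}.
\end{equation}
Also, $|z/q|$ on this circle is at most a constant times its value at $s$.

In Cauchy's formula for $[s^j]z_g$ on this circle, substitute $\phi=x/\sigma$. Divide the integrand by the value of $K(z/q)\Gamma(m)A^{-m}s^{-j}$ at the saddle point. By the uniform bound in Theorem \ref{main} and \eqref{tail}, the result is at most $C(1+cx^2/m)^{-5m/24}\le C/(1+x^2)$. By Theorem \ref{main}(a) it converges pointwise to $e^{-x^2/2}$, since $mw^{-6}\sigma^{-3}=O(m^{-1/2})$. Dominated convergence, along any sequence of admissible pairs $(g,j)$, gives the formula for $N^z_{g,j}$.

For $N^e_{g,j}$, use the weight of Appendix \ref{appA}. Its Hankel determinant satisfies $\partial_\tau\log H_n=-\frac12\sum_{k<n}(x_k+x_{k+1})$, with $x_0=0$. The Volterra and string equations then give
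\[
4\,\partial_\tau^2\log H_n=x_n(x_{n+1}+x_{n-1})=n-\tau x_n-x_n^2 .
\]
By \eqref{genus} and rescaling, $x_n\sim nZ/\tau$ and $\log H_n\sim\text{const}-\frac{n^2}2\log\tau+\sum n^{2-2g}e_g$, both at $s=-n/\tau^2$. Comparing coefficients gives, for $j\ge1$,
\[
8j(2j+1)\,N^e_{g,j}=[s^{j+1}\eps^{2g}]\,(Z-sZ^2).
\]
By Lemma \ref{nonlin}, the coefficient of $\eps^{2g}$ in $Z-sZ^2$ is $(1-2sz)z_g+O(g^{-2}W_g/|q|)$ for $|s|<1/12$. The same saddle point argument applies. It produces the additional factor $(1-2sz)/s=z(z+2)/(z-1)$. \qed

\begin{thebibliography}{EFLW25}

\bibitem[BaL26]{BaL26} S. Barazer and B. Louf, \emph{High genus one part monotone Hurwitz numbers}, arXiv:2604.01190.

\bibitem[Be75]{Be75} E. A. Bender, \emph{An asymptotic expansion for the coefficients of some formal power series}, J. London Math. Soc. \textbf{9}, 451--458 (1975).

\bibitem[BEG24]{BEG24} G. Borot, B. Eynard and A. Giacchetto, \emph{The factorial growth of topological recursion}, arXiv:2409.17838.

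\bibitem[BGH26]{BGH26} A. Barhoumi, R. Gharakhloo and N. Hayford, \emph{Universal asymptotics and exact enumeration of Eulerian maps}, arXiv:2607.14342.

\bibitem[BIZ80]{BIZ80} D. Bessis, C. Itzykson and J. B. Zuber, \emph{Quantum field theory techniques in graphical enumeration}, Adv. Appl. Math. \textbf{1}, 109--157 (1980).

\bibitem[BL21]{BL21} T. Budzinski and B. Louf, \emph{Local limits of uniform triangulations in high genus}, Invent. Math. \textbf{223}, 1--47 (2021).

\bibitem[BL22]{BL22} T. Budzinski and B. Louf, \emph{Local limits of bipartite maps with prescribed face degrees in high genus}, Ann. Probab. \textbf{50} (2022).

\bibitem[EFLW25]{EFLW25} A. Elvey Price, W. Fang, B. Louf and M. Wallner, \emph{Bivariate asymptotics via random walks: application to large genus maps}, arXiv:2506.06924.

\bibitem[ELT22a]{ELT22a} N. Ercolani, J. Lega and B. Tippings, \emph{Multiple scale asymptotics of map enumeration}, arXiv:2210.00668.

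\bibitem[ELT22b]{ELT22b} N. Ercolani, J. Lega and B. Tippings, \emph{Non-recursive counts of graphs on surfaces}, arXiv:2210.00671.

\bibitem[EM03]{EM03} N. M. Ercolani and K. D. T.-R. McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques, and applications to graphical enumeration}, Int. Math. Res. Not. \textbf{14}, 755--820 (2003).

\bibitem[EMP08]{EMP08} N. M. Ercolani, K. D. T.-R. McLaughlin and V. U. Pierce, \emph{Random matrices, graphical enumeration and the continuum limit of Toda lattices}, Commun. Math. Phys. \textbf{278}, 31--81 (2008).

\bibitem[Er11]{Er11} N. M. Ercolani, \emph{Caustics, counting maps and semi-classical asymptotics}, Nonlinearity \textbf{24}, 481--526 (2011).

\bibitem[FIK91]{FIK91} A. S. Fokas, A. R. Its and A. V. Kitaev, \emph{Discrete Painlev\'e equations and their appearance in quantum gravity}, Commun. Math. Phys. \textbf{142}, 313--344 (1991).

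\bibitem[Ga24]{Ga24} Z. Gao, \emph{The genus distribution of cubic graphs and asymptotic number of rooted cubic maps with high genus}, Electron. J. Combin. \textbf{31}(2), P2.49 (2024).

\bibitem[GIKM12]{GIKM12} S. Garoufalidis, A. Its, A. Kapaev and M. Mari\~no, \emph{Asymptotics of the instantons of Painlev\'e I}, Int. Math. Res. Not. \textbf{2012}, 561--606.

\bibitem[GL25]{GL25} R. Gharakhloo and T. Lasic Latimer, \emph{Explicit enumeration and large-valence asymptotics of even-valent maps}, arXiv:2505.01633.

\bibitem[Ka04]{Ka04} A. A. Kapaev, \emph{Quasi-linear Stokes phenomenon for the Painlev\'e first equation}, J. Phys. A \textbf{37}, 11149--11167 (2004).

\bibitem[Ma95]{Ma95} A. P. Magnus, \emph{Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials}, J. Comput. Appl. Math. \textbf{57}, 215--237 (1995).

\bibitem[Ma08]{Ma08} M. Mari\~no, \emph{Nonperturbative effects and nonperturbative definitions in matrix models and topological strings}, JHEP \textbf{12}, 114 (2008).

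\bibitem[MSW08]{MSW08} M. Mari\~no, R. Schiappa and M. Weiss, \emph{Nonperturbative effects and the large-order behavior of matrix models and topological strings}, arXiv:0711.1954.

\end{thebibliography}
\end{document}
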